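\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A proof of the Chen--Strusevich conjecture\\ for Open Shop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An open-shop schedule is dense if no machine stands idle while a job that needs it is waiting. These are the schedules produced by the greedy algorithm. Chen and Strusevich (1993) conjectured that every dense schedule on $m$ machines is within a factor $2-1/m$ of the optimal makespan. This was known for $m\le 8$. We prove it for all $m$.

Let $M$ be the largest machine load, $J$ the largest job load, and $W$ the total processing time. We show that every dense schedule has makespan at most $M+J-MJ/W$. The inequality is sharp. It also holds when each machine is replaced by a group of parallel machines, and then contains Graham's list scheduling bound as a special case. It follows that the best deterministic non-clairvoyant competitive ratio for the open shop is exactly $2-1/m$. We also show that the bound $2-1/m$ for dense schedules fails if jobs have release dates.
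\end{abstract}

\section{Introduction}

In the open-shop problem $O\|C_{\max}$, each of $n$ jobs has to visit $m$ machines in an order chosen by the scheduler. The visit of job $j$ to machine $i$ is the \emph{operation} $(i,j)$, and it takes an uninterrupted time interval of length $p_{ij}\ge0$. Operations that share a job or a machine may not overlap. The goal is to minimize the \emph{makespan}, the time at which the last operation ends. The problem is NP-hard for three or more machines~\cite{GS76}. We write $\mathrm{OPT}$ for the optimal makespan and put
\[
M=\max_i\sum_j p_{ij},\qquad
J=\max_j\sum_i p_{ij},\qquad
W=\sum_{i,j}p_{ij}.
\]
Clearly $\mathrm{OPT}\ge\max\{M,J\}$.

The basic algorithm for the problem is Racsm\'any's greedy rule, reported by B\'ar\'any and Fiala~\cite{BF82}: whenever the machine and the job of an unprocessed operation are both free, start some such operation. The resulting schedules are called \emph{dense}. At every moment of a dense schedule, the machine or the job of the last operation is busy. The makespan is thus at most $M+J\le 2\,\mathrm{OPT}$, and a simple example shows that it can be $(2-1/m)\,\mathrm{OPT}$. Chen and Strusevich~\cite{CS93} conjectured that this example is the worst one. The conjecture is among the open problems in Woeginger's survey~\cite{Woe18}.

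\paragraph{Main result.}
We prove the conjecture in a stronger form (Theorem~\ref{th:main}). The makespan $T$ of every dense schedule satisfies
\begin{equation}
\label{eq:main}
T\;\le\; M+J-\frac{MJ}{W}
\;\le\; M+\Bigl(1-\frac1m\Bigr)J
\;\le\;\Bigl(2-\frac1m\Bigr)\max\{M,J\}.
\end{equation}
The first inequality does not involve $m$. It says that a dense schedule can come within $\varepsilon$ of the bound $M+J$ only if the instance contains at least $MJ/\varepsilon$ units of work.

We prove~\eqref{eq:main} for the \emph{multiprocessor} open shop, where each machine is replaced by a stage of identical parallel machines and $m$ is the total number of machines. For a single stage, \eqref{eq:main} is Graham's bound for list scheduling~\cite{Gra66}. For an arbitrary number of stages, the known guarantee for dense schedules was $2$, due to Schuurman and Woeginger~\cite{SW99}.

We add two complements. First, the greedy rule is an optimal deterministic algorithm, for every $m$, when processing times are not known in advance (Corollary~\ref{cor:online}). Second, the conjecture does not extend to jobs with release dates. In that setting we construct, for infinitely many $m$, dense schedules with ratio at least $2-\frac{12}{13(m-1)}>2-\frac1m$ (Theorem~\ref{th:release}).

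\paragraph{Previous bounds for dense schedules.}
The table lists the guarantees known to hold for every dense schedule.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\hline
Reference & Machines & Ratio \\
\hline
Racsm\'any, see~\cite{BF82} & all $m$ & $2$ \\
Chen and Strusevich~\cite{CS93} & $m\le3$ & $2-1/m$ \\
Chen and Yu~\cite{CY01} & $m=4$ & $2-1/m$ \\
See the account in~\cite{CHMT12} & $m=5,6$ & $2-1/m$ \\
Chen, Huang, Men, and Tang~\cite{CHMT12} & $m=7,8$ & $2-1/m$ \\
This work & all $m$ & $2-1/m$ \\
\hline
\end{tabular}
\end{center}
The earlier proofs use different arguments for different values of $m$. For general $m$, the conjecture was known for special types of dense schedules~\cite{CHMT12}. There is also the additive estimate $T\le M+(m-1)K$, where $K=\max_{i,j}p_{ij}$~\cite{BF82}. It follows from~\eqref{eq:main}, because $J\le mK$.

\paragraph{Related algorithms.}
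For fixed $m$ the open shop has a polynomial-time approximation scheme~\cite{SW98}. When $m$ is part of the input, approximation within a factor smaller than $5/4$ is NP-hard~\cite{WHH97}. Instances with a large machine load can be solved exactly. Improving on Fiala~\cite{Fia83}, Cherniavskii, Koshelev, Kupavskii, Moiseev, Ozhegov, and Shekhovtsov~\cite{CKK26} recently showed that a schedule of makespan $M$ can be found in polynomial time if $M\ge23mK$. These algorithms use the processing times to build one particular schedule. The bound~\eqref{eq:main} needs no load condition and holds for every run of the greedy rule.

Chen, Vestjens, and Woeginger~\cite{CVW98} determined the optimal online ratios for two machines. In the non-clairvoyant case the ratio is $3/2$, even when jobs arrive over time. Dense schedules with release dates were studied further by Chen, Huang, and Tang~\cite{CHT08}.

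\paragraph{A potential for dense schedules.}
The following example shows both the difficulty and the idea of the proof. Let all $p_{ij}$ equal $1$, and let $m$ and $n$ be coprime. Choose $k=\min\{m,n\}$ jobs and $k$ machines, and process their $k^2$ operations in time $k$ along a Latin square. What remains is a smaller instance of the same kind, and we repeat. The resulting schedule is dense and follows Euclid's algorithm. Its makespan is $m+n-1$, the largest number of colours that a greedy edge colouring of $K_{m,n}$ can use. This equals $M+J-MJ/W$. So in an extremal schedule the last machine and the last job can wait for each other in turn any number of times.

One quantity is the same at the start of all rounds of this example. It is the remaining work divided by the product of the remaining machine load and the remaining job load. In a general dense schedule, the machines and jobs fall out of step and there is no common value of either load. We therefore give every machine and every job two \emph{clocks} of its own, which stand in for the two loads, and divide each unit of remaining work by the product of two such clocks. We show that the resulting sum never increases (Lemma~\ref{lem:potential}). It equals $W/(MJ)$ at the start. After a normalization, it is at least $1/(M+J-T)$ near the end.

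\paragraph{Organization.}
In Section~\ref{sec:main} we define the potential and deduce the main theorem from Lemma~\ref{lem:potential}. Section~\ref{sec:clocks} contains two inequalities for the clocks, which we use in Section~\ref{sec:potential} to prove the lemma. Section~\ref{sec:lower} gives matching lower bounds, and Section~\ref{sec:release} treats release dates.

\section{Main Theorem}
\label{sec:main}

We work in the multiprocessor model. \emph{Stage} $i$ consists of $\mu_i\ge1$ identical machines, and $m=\sum_i\mu_i$. Operation $(i,j)$ runs on any one machine of stage $i$. The ordinary open shop is the case where all $\mu_i$ equal $1$. We keep the definitions of $J$ and $W$ and let
\[
M=\max_i\frac1{\mu_i}\sum_jp_{ij}.
\]
Then $M\le W\le mM$ and $\mathrm{OPT}\ge\max\{M,J\}$. Operations of length zero are omitted, and we assume $W>0$. Operations occupy half-open intervals, and $|X|$ denotes the total length of a set $X$ of times. The letter $i$ always refers to a stage, $j$ to a job, and $v$ to either.

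A stage is \emph{busy} at time $t$ if all of its machines are working. A job is busy if one of its operations is running. A stage or job that is not busy is \emph{free}. Let $Z_v$ be the set of times at which $v$ is busy, and let $C_{ij}$ be the completion time of $(i,j)$. A schedule is \emph{dense} if
\begin{equation}
\label{eq:dense}
[0,C_{ij})\subseteq Z_i\cup Z_j
\qquad\text{for every operation }(i,j).
\end{equation}

\begin{theorem}
\label{th:main}
The makespan $T$ of every dense schedule satisfies
\[
T\le M+J-\frac{MJ}{W}.
\]
In particular, $T\le M+(1-\frac1m)J\le(2-\frac1m)\,\mathrm{OPT}$.
\end{theorem}

\paragraph{Clocks.}
Fix a dense schedule of makespan $T$. In the definitions below and in Lemmas~\ref{lem:potential}--\ref{lem:reserve}, the numbers $M$ and $J$ need only be upper bounds on the loads:
\begin{equation}
\label{eq:loads}
\sum_jp_{ij}\le\mu_iM\quad\text{for all }i,
\qquad
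\sum_ip_{ij}\le J\quad\text{for all }j.
\end{equation}
A partition $[0,T)=A\sqcup B$ into finite unions of half-open intervals is \emph{admissible} if $|A|\le M$ and $|B|\le J$. Given such a partition, write
\[
A_t=A\cap[0,t),\quad B_t=B\cap[0,t),\quad
a(t)=M-|A_t|,\quad b(t)=J-|B_t|.
\]
One should think of $A$ as the time when the stages are expected to work and the jobs to wait, and of $B$ as the time when the roles are reversed. The clocks of a stage or job run only while it behaves as expected:
\begin{align*}
\alpha_i(t)&=M-|A_t\cap Z_i|, &
\beta_i(t)&=J-|B_t\setminus Z_i|,\\
\alpha_j(t)&=M-|A_t\setminus Z_j|, &
\beta_j(t)&=J-|B_t\cap Z_j|.
\end{align*}
For every stage or job $v$ we have
\begin{equation}
\label{eq:floor}
\alpha_v(t)\ge a(t)
\qquad\text{and}\qquad
\beta_v(t)\ge b(t).
\end{equation}

Let $x_{ij}(t)$ be the amount of time that operation $(i,j)$ runs in $A\cap[t,T)$, and let $y_{ij}(t)$ be the amount of time that it runs in $B\cap[t,T)$. Let $x_v(t)$ and $y_v(t)$ be the sums of these quantities over all operations of $v$. The \emph{potential} is
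\[
\Phi(t)=\sum_i\frac{x_i(t)}{\alpha_i(t)\,\beta_i(t)}
+\sum_j\frac{y_j(t)}{\alpha_j(t)\,\beta_j(t)} .
\]
Every unit of remaining work is counted once. It is weighted by the clocks of its stage if it is done in $A$, and by the clocks of its job if it is done in $B$.

\begin{restatable}[Potential]{lemma}{potentiallemma}
\label{lem:potential}
Consider a dense schedule of makespan $T$ and total work $W$, numbers $M$ and $J$ satisfying~\eqref{eq:loads}, and an admissible partition. If $t^*\in[0,T)$ satisfies $a(t^*)>0$ and $b(t^*)>0$, then
\[
\Phi(t^*)\le\Phi(0)=\frac{W}{MJ}.
\]
\end{restatable}

The proof is given in Section~\ref{sec:potential}. The theorem follows by taking $B$ to be the busy time of the last job.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\varepsilon=M+J-T$, and let $(i_0,j_0)$ be an operation that ends at time $T$. We have to show that $\varepsilon\ge MJ/W$.

\paragraph{Extending the last operation.}
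Let $\delta=J-\sum_ip_{ij_0}\ge0$. Increase $p_{i_0j_0}$ by $\delta$ and keep all start times. Nothing else runs after time $T$, so the schedule stays feasible. It also stays dense, since $j_0$ is busy during $[T,T+\delta)$. Its makespan and total work are now
\[
T'=T+\delta
\qquad\text{and}\qquad
W'=W+\delta .
\]
Condition~\eqref{eq:loads} holds with $M'=M+\delta$ and $J$. The load of $j_0$ is exactly $J$, and $M'+J-T'=\varepsilon$. The rest of the proof refers to the new schedule and to the bounds $M'$ and $J$.

\paragraph{Choosing the partition.}
Let $B=Z_{j_0}$ and $A=[0,T')\setminus B$. Then
\[
|B|=J
\qquad\text{and}\qquad
|A|=T'-J=M'-\varepsilon .
\]
By~\eqref{eq:dense}, stage $i_0$ is busy throughout $A$. It also processes the operation $(i_0,j_0)$, which has positive length and runs outside $A$. Hence $\mu_{i_0}|A|<\mu_{i_0}M'$. So $\varepsilon>0$ and the partition is admissible.

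\paragraph{Evaluating the potential.}
Choose $t^*<T'$ such that $(i_0,j_0)$ runs throughout $[t^*,T')$. This interval lies in $B$, so
\[
a(t^*)=M'-|A|=\varepsilon>0
\qquad\text{and}\qquad
b(t^*)=T'-t^*>0 .
\]
Job $j_0$ is free throughout $A$ and busy throughout $B$. Therefore
\[
\alpha_{j_0}(t^*)=\varepsilon
\qquad\text{and}\qquad
\beta_{j_0}(t^*)=y_{j_0}(t^*)=T'-t^* .
\]
Thus the term of $j_0$ in $\Phi(t^*)$ equals $1/\varepsilon$. All other terms are nonnegative, and Lemma~\ref{lem:potential} gives
\[
\frac1\varepsilon\le\Phi(t^*)\le\frac{W+\delta}{(M+\delta)J}\le\frac{W}{MJ}.
\]
The last step uses $W\ge M$. This proves the first bound of the theorem. The other two follow from $W\le mM$ and $\max\{M,J\}\le\mathrm{OPT}$.
\end{proof}

Nothing in the argument, including the next two sections, requires an operation to run in one piece. Theorem~\ref{th:main} therefore also holds for schedules with finitely many preemptions that satisfy~\eqref{eq:dense}.

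\section{Clock Lemmas}
\label{sec:clocks}

Throughout this section we fix a dense schedule, bounds $M$ and $J$ as in~\eqref{eq:loads}, an admissible partition, and a time $t\in[0,T)$ with $a(t),b(t)>0$. We drop the argument $t$ from the notation. By~\eqref{eq:floor}, all clocks are positive.

The first lemma expresses density in terms of the clocks.

\begin{lemma}[Comparison]
\label{lem:compare}
If operation $(i,j)$ satisfies $C_{ij}>t$, then $\alpha_i\le\alpha_j$ and $\beta_j\le\beta_i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dense} we have $[0,t)\subseteq Z_i\cup Z_j$. Hence $A_t\setminus Z_j\subseteq A_t\cap Z_i$, which gives the first inequality. Likewise $B_t\setminus Z_i\subseteq B_t\cap Z_j$, which gives the second.
\end{proof}

The second lemma uses the load bounds. A stage that works during $B$ has to keep part of its capacity in reserve for this work. The same is true of a job that runs during $A$.

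\begin{lemma}[Reserve]
\label{lem:reserve}
For every stage $i$ and every job $j$,
\[
\frac{\mu_i\alpha_i-x_i}{\beta_i}\ge\frac{y_i}{b}
\qquad\text{and}\qquad
\frac{\beta_j-y_j}{\alpha_j}\ge\frac{x_j}{a}.
\]
\end{lemma}

\begin{proof}
Let $r=|B_t\cap Z_i|$, so that $\beta_i=b+r$. Before time $t$, stage $i$ is busy for time $M-\alpha_i$ in $A$ and for time $r$ in $B$. After time $t$ it does $x_i+y_i$ units of work. By~\eqref{eq:loads},
\[
\mu_i(M-\alpha_i+r)+x_i+y_i\le\mu_iM,
\qquad\text{so}\qquad
\mu_i\alpha_i-x_i\ge y_i+\mu_ir .
\]
Since $|B|\le J$, the set $B\cap[t,T)$ has length at most $b$. Hence $y_i\le\mu_ib$, and
\[
\frac{\mu_i\alpha_i-x_i}{\beta_i}
\ge\frac{y_i+\mu_ir}{b+r}
\ge\frac{y_i+(y_i/b)\,r}{b+r}
=\frac{y_i}{b}.
\]

For the job, let $r'=|A_t\cap Z_j|$, so that $\alpha_j=a+r'$. The load of $j$ equals $(J-\beta_j)+r'+x_j+y_j$ and is at most $J$. Hence $\beta_j-y_j\ge x_j+r'$. Since $|A|\le M$, we have $x_j\le a$, and
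\[
\frac{\beta_j-y_j}{\alpha_j}\ge\frac{x_j+r'}{a+r'}\ge\frac{x_j}{a}.
\qedhere
\]
\end{proof}

\section{Monotonicity of the Potential}
\label{sec:potential}

We can now prove the lemma from Section~\ref{sec:main}.

\potentiallemma*

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
At time $0$, all clocks $\alpha_v$ equal $M$ and all clocks $\beta_v$ equal $J$. Also $\sum_ix_i(0)+\sum_jy_j(0)=W$. Hence $\Phi(0)=W/(MJ)$.

The functions $a$ and $b$ are nonincreasing, so they are positive on $[0,t^*]$. By~\eqref{eq:floor}, $\Phi$ is defined and continuous on this interval. Cut the interval at the endpoints of all operations and of all intervals of $A$ and $B$. There are finitely many pieces, and $\Phi$ is differentiable inside each of them. It suffices to show that $\Phi'(t)\le0$ at every interior point $t$ of a piece. Below, ``busy'' and ``free'' refer to time $t$.

\paragraph{Case $t\in A$.}
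All $\beta_v$ and all $y_v$ are constant near $t$. We differentiate the terms of $\Phi$ one by one.
\begin{itemize}
\item If stage $i$ is busy, then $x_i'=-\mu_i$ and $\alpha_i'=-1$. By Lemma~\ref{lem:reserve}, the derivative of its term is
\[
-\frac{\mu_i}{\alpha_i\beta_i}+\frac{x_i}{\alpha_i^2\beta_i}
=-\frac{\mu_i\alpha_i-x_i}{\alpha_i^2\beta_i}
\le-\frac{y_i}{\alpha_i^2\,b}.
\]
\item If stage $i$ is free, then $\alpha_i$ is constant and $x_i'\le0$. Its term does not increase.
\item If job $j$ is busy, then $\alpha_j$ is constant, and so is its term.
\item If job $j$ is free, then $\alpha_j'=-1$, and the derivative of its term is $y_j/(\alpha_j^2\beta_j)$.
\end{itemize}
Only the terms of free jobs can grow. Let $j$ be free and let $y_{ij}>0$. Then $C_{ij}>t$, so stage $i$ is busy by~\eqref{eq:dense}. Moreover, $\alpha_j\ge\alpha_i$ by Lemma~\ref{lem:compare}, and $\beta_j\ge b$ by~\eqref{eq:floor}. Therefore
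\[
\sum_{j\text{ free}}\frac{y_j}{\alpha_j^2\beta_j}
=\sum_{j\text{ free}}\;\sum_{i\text{ busy}}\frac{y_{ij}}{\alpha_j^2\beta_j}
\le\sum_{i\text{ busy}}\;\sum_{j}\frac{y_{ij}}{\alpha_i^2\,b}
=\sum_{i\text{ busy}}\frac{y_i}{\alpha_i^2\,b}.
\]
The terms of the busy stages decrease at least at this rate, so $\Phi'(t)\le0$.

\paragraph{Case $t\in B$.}
Now all $\alpha_v$ and all $x_v$ are constant near $t$. The terms of free jobs and of busy stages are constant. If job $j$ is busy, then $y_j'=\beta_j'=-1$. By Lemma~\ref{lem:reserve}, the derivative of its term is
\[
-\frac{\beta_j-y_j}{\alpha_j\beta_j^2}\le-\frac{x_j}{a\,\beta_j^2}.
\]
If stage $i$ is free, then $\beta_i'=-1$, and the derivative of its term is $x_i/(\alpha_i\beta_i^2)$.

Let $i$ be free and let $x_{ij}>0$. Then $C_{ij}>t$, so job $j$ is busy by~\eqref{eq:dense}. Moreover, $\beta_i\ge\beta_j$ by Lemma~\ref{lem:compare}, and $\alpha_i\ge a$ by~\eqref{eq:floor}. Therefore
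\[
\sum_{i\text{ free}}\frac{x_i}{\alpha_i\beta_i^2}
=\sum_{i\text{ free}}\;\sum_{j\text{ busy}}\frac{x_{ij}}{\alpha_i\beta_i^2}
\le\sum_{j\text{ busy}}\frac{x_j}{a\,\beta_j^2},
\]
and again $\Phi'(t)\le0$.
\end{proof}

\section{Matching Lower Bounds}
\label{sec:lower}

From now on every stage is a single machine. We first recall the standard example behind the conjecture~\cite{CS93}. Let $k\ge1$ be an integer. One job has a unit operation on each of the $m$ machines. Each machine has $k-1$ further jobs, each consisting of one unit operation. Then $M=k$, $J=m$, and $W=km$. Running the single-operation jobs first gives a dense schedule of makespan
\[
k-1+m=M+J-\frac{MJ}{W}.
\]
For $k=m$ the optimum is $m$, since machine $i$ can serve the long job in its $i$th unit slot. In this case all inequalities in~\eqref{eq:main} are equalities.

An algorithm is \emph{non-clairvoyant} if it knows the jobs and machines but learns $p_{ij}$ only when operation $(i,j)$ ends. Its \emph{competitive ratio} is the supremum, over all instances, of its makespan divided by $\mathrm{OPT}$. The new part of the next statement is the upper bound. The lower bound is the usual adversary argument of hiding a long job, used in~\cite{SWW95} for parallel machines and in~\cite{CVW98} for two-machine open shops.

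\begin{corollary}
\label{cor:online}
For every $m$, the smallest competitive ratio of a deterministic non-clairvoyant algorithm for $O_m\|C_{\max}$ is $2-1/m$. The greedy rule attains it.
\end{corollary}

\begin{proof}
The greedy rule is non-clairvoyant, so Theorem~\ref{th:main} gives the upper bound.

For the lower bound, run a given algorithm on $m^2$ jobs. Whenever it starts an operation at a time $t<m-1$, let this operation end at time $\lfloor t\rfloor+1$. Before time $m-1$, each machine and each job then starts at most $m-1$ operations, all of length at most $1$. Hence some job $j^*$ is not started before time $m-1$. Give all operations of $j^*$ length $1$. Call the operations whose lengths are still unassigned \emph{tiny}, and give them length $\eta>0$. On this instance the algorithm has makespan at least $2m-1$.

The operations that are not tiny form a bipartite graph on the machines and jobs with maximum degree at most $m$. By K\H{o}nig's edge colouring theorem, they split into $m$ matchings. Run each matching in its own unit interval, and then run the tiny operations one after another. This shows that $\mathrm{OPT}\le m+m^3\eta$. Now let $\eta\to0$.
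\end{proof}

\section{Release Dates}
\label{sec:release}

Suppose that job $j$ may not start before its \emph{release date} $r_j$. A schedule is then called dense if $[r_j,C_{ij})\subseteq Z_i\cup Z_j$ for every operation $(i,j)$. If job $j$ finishes last, the makespan is at most $r_j+\sum_ip_{ij}+M\le2\,\mathrm{OPT}$. So the factor $2$ survives. The factor $2-1/m$ does not.

\begin{theorem}
\label{th:release}
For every integer $q\ge2$ there is an open shop with release dates on $m=12q+1$ machines that has $\mathrm{OPT}\le13q$ and a dense schedule of makespan $26q-1$. The ratio of this schedule is at least $2-\frac1{13q}>2-\frac1m$.
\end{theorem}

\begin{proof}
Put
\[
z=q-1,\qquad s=4q,\qquad N=3s=12q,\qquad L=N+q=13q .
\]
There is one \emph{main} machine and there are $N$ \emph{ordinary} machines $0,\dots,N-1$. We describe the jobs together with two schedules: a dense schedule $S$, and a schedule $S^*$ of makespan $L$. Operations that are not mentioned have length zero. The release dates will let every ordinary machine in $S$ fall $z$ time units behind $S^*$.

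\paragraph{Long jobs.}
For each $r\in\{0,\dots,N-1\}$, job $c_r$ is released at time $r$ and has the following operations.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\hline
Jobs & Machine & Interval in $S$ & Interval in $S^*$\\
\hline
$r<s$ & $r+2s$ & $[r,s)$ & $[r+1,s+1)$\\
$r<s$ & $r$ & $[s,N)$ & $[s+1,N+1)$\\
$r\ge s$ & $r$ & $[r,N)$ & $[r+1,N+1)$\\
all $r$ & $(r+1)\bmod N$ & $[L,L+z)$ & $[N+1,L)$\\
all $r$ & main & $[L+z+r,\,L+z+r+1)$ & $[r,r+1)$\\
\hline
\end{tabular}
\end{center}
The two intervals in each row have equal length. We also add a \emph{blocking job}, released at time $N$. Its only operation occupies the main machine during $[N,L)$ in both schedules. So far no two operations of one job or of one machine overlap in either schedule.

\paragraph{Delay jobs.}
Group the ordinary machines into pairs $\{k,k+1\}$ with $k$ even. For such a pair, let $\sigma=0$ if $k<2s$ and $\sigma=s+1$ otherwise. In both schedules, the long jobs leave the two machines unused during $[\sigma,\sigma+4z)$. Indeed, machines below $2s$ are unused before time $s$, the others are unused during $[s+1,2s)$, and $4z=s-4$. Put
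\[
\rho_k=\sigma+z
\qquad\text{and}\qquad
\rho_{k+1}=\sigma+3z .
\]

For every ordinary machine $h$, add a job $d_h$ released at time $\rho_h-z$. It has two operations of length $z$, one on $h$ and one on the partner of $h$. In $S$, it runs on the partner during $[\rho_h-z,\rho_h)$ and on $h$ during $[\rho_h,\rho_h+z)$. In $S^*$, the two intervals are exchanged. The two delay jobs of a pair occupy $[\sigma,\sigma+2z)$ and $[\sigma+2z,\sigma+4z)$, so both schedules stay feasible.

\paragraph{Filler jobs.}
Fix an ordinary machine $h$. The operation of $d_h$ on $h$ lies after $\rho_h$ in $S$ and before $\rho_h$ in $S^*$. Every other operation of $h$ lies entirely on one side of $\rho_h$, and this side is the same in both schedules. So the work of $h$ during $[\rho_h,L+z)$ in $S$ exceeds its work during $[\rho_h,L)$ in $S^*$ by exactly $z$. All endpoints are integers, so these two intervals contain the same number of idle unit slots.

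Add this number of \emph{filler jobs}, each released at time $\rho_h$ and consisting of one unit operation on $h$. In both schedules, place them in those idle slots. After doing so for every $h$, we have a feasible schedule $S^*$ of makespan $L=13q$. We also have a feasible schedule $S$ of makespan $L+z+N=26q-1$, in which every ordinary machine $h$ is busy throughout $[\rho_h,L+z)$.

\paragraph{Density.}
We check that whenever a released job waits in $S$, all machines that it still needs are busy. The blocking job and the delay jobs never wait. A filler job of machine $h$ waits only within $[\rho_h,L+z)$, when $h$ is busy.

The long job $c_r$ waits during $[N,L)$ and during $[L+z,L+z+r)$. In the first interval all machines are busy, since the main machine runs the blocking job and $\rho_h<N$ for every $h$. In the second interval $c_r$ needs only the main machine, which is running $c_0,\dots,c_{r-1}$. Hence $S$ is dense.
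\end{proof}

We do not know the exact worst-case ratio of dense schedules with release dates.

\section*{Statement of AI usage}
The proofs and the text of this paper were produced by Claude, an AI system.

\begin{thebibliography}{CHMT12}

\bibitem[BF82]{BF82}
I.~B\'ar\'any and T.~Fiala.
T\"obbg\'epes \"utemez\'esi probl\'em\'ak k\"ozel optim\'alis megold\'asa.
\emph{Szigma} 15(3):177--191, 1982. In Hungarian.

\bibitem[CHMT12]{CHMT12}
R.~Chen, W.~Huang, Z.~Men, and G.~Tang.
Open-shop dense schedules: properties and worst-case performance ratio.
\emph{Journal of Scheduling} 15(1):3--11, 2012.

\bibitem[CHT08]{CHT08}
R.~Chen, W.~Huang, and G.~Tang.
Dense open-shop schedules with release times.
\emph{Theoretical Computer Science} 407:389--399, 2008.

\bibitem[CKK+26]{CKK26}
M.~Cherniavskii, M.~Koshelev, A.~Kupavskii, S.~Moiseev, F.~Ozhegov, and A.~Shekhovtsov.
Closing Open Shop up to constant factors.
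arXiv:2611.38982, 2026.

\bibitem[CS93]{CS93}
B.~Chen and V.~A. Strusevich.
Approximation algorithms for three-machine open shop scheduling.
\emph{ORSA Journal on Computing} 5(3):321--326, 1993.

\bibitem[CVW98]{CVW98}
B.~Chen, A.~P.~A. Vestjens, and G.~J. Woeginger.
On-line scheduling of two-machine open shops where jobs arrive over time.
\emph{Journal of Combinatorial Optimization} 1(4):355--365, 1998.

\bibitem[CY01]{CY01}
B.~Chen and W.~Yu.
How good is a dense shop schedule?
\emph{Acta Mathematicae Applicatae Sinica} 17(1):121--128, 2001.

\bibitem[Fia83]{Fia83}
T.~Fiala.
An algorithm for the open-shop problem.
\emph{Mathematics of Operations Research} 8(1):100--109, 1983.

\bibitem[Gra66]{Gra66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal} 45(9):1563--1581, 1966.

\bibitem[GS76]{GS76}
T.~Gonzalez and S.~Sahni.
Open shop scheduling to minimize finish time.
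\emph{Journal of the ACM} 23(4):665--679, 1976.

\bibitem[SW98]{SW98}
S.~V. Sevastyanov and G.~J. Woeginger.
Makespan minimization in open shops: a polynomial time approximation scheme.
\emph{Mathematical Programming} 82:191--198, 1998.

\bibitem[SW99]{SW99}
P.~Schuurman and G.~J. Woeginger.
Approximation algorithms for the multiprocessor open shop scheduling problem.
\emph{Operations Research Letters} 24(4):157--163, 1999.

\bibitem[SWW95]{SWW95}
D.~B. Shmoys, J.~Wein, and D.~P. Williamson.
Scheduling parallel machines on-line.
\emph{SIAM Journal on Computing} 24(6):1313--1331, 1995.

\bibitem[WHH+97]{WHH97}
D.~P. Williamson, L.~A. Hall, J.~A. Hoogeveen, C.~A.~J. Hurkens, J.~K. Lenstra, S.~V. Sevastyanov, and D.~B. Shmoys.
Short shop schedules.
\emph{Operations Research} 45(2):288--294, 1997.

\bibitem[Woe18]{Woe18}
G.~J. Woeginger.
The open shop scheduling problem.
In \emph{35th Symposium on Theoretical Aspects of Computer Science (STACS 2018)}, LIPIcs 96, pages 4:1--4:12, 2018.

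\end{thebibliography}

\end{document}
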